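\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\co}{\mathfrak o}
\newcommand{\cL}{\mathcal L}
\newcommand{\der}{\partial}
\newcommand{\imag}{\mathrm i}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\dd}{\mathrm d}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Zero}{Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dtr}{dtr}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

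\begin{document}

\title{Counting Constants in the Realm of Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A definable set of dimension $0$ in the differential field $\T$ of transseries is known to be co-analyzable relative to the constants. We prove that $r$ steps suffice for the solution set of an algebraic differential equation of order $r$, which is optimal, and that the least number of steps is definable in families and additive along fibers. We extend the dimension theory of $\T$, with these refinements, to $(\T,\exp)$. Equations of order $1$ are always parametrizable by constants; equations of order $2$ need not be, even in $(\T,\exp)$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A differential equation of order $r$ ought to have at most $r$ constants of integration. In the differential field $\T$ of transseries (see \cite[Appendix~A]{ADH}) it takes some work even to formulate this principle. Solutions have no initial values, and their constants occur at different orders of magnitude, sometimes inside exponents, as in the solutions $a\mathrm e^{bx}$ of $yy''=(y')^2$.

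Aschenbrenner, van den Dries, and van der Hoeven \cite{dim} provide a suitable framework. Let $K$ be a \emph{closed $H$-field}, that is, a Liouville closed $\omega$-free newtonian $H$-field, with constant field $C$. The main example is $K=\T$, $C=\R$. They show that the differential-algebraic dimension $\dim S$ of definable sets $S\subseteq K^n$ obeys the usual formula for fibers of definable maps. They also show that a nonempty $S$ has dimension $0$ iff it is discrete, iff it is co-analyzable relative to $C$ in the sense of \cite{HHM}. The last condition can be phrased as $\dim_C S<\infty$ where, working in a saturated elementary extension, we declare
\begin{align*}
\dim_C S\le 0\ &\Longleftrightarrow\ S\text{ is finite},\\
\dim_C S\le r+1\ &\Longleftrightarrow\ \text{all fibers of some definable }S\to C\text{ have }\dim_C\le r.
\end{align*}
Their proof gives no bound on $\dim_C S$. For $P\in K\{Y\}^{\ne}$ put $\Zero(P):=\{y\in K:P(y)=0\}$. In \cite[Section~6]{dim} they ask whether $\dim_C\Zero(P)$ is at most the order of $P$, and whether $\dim_C$ is additive on cartesian products. Both answers are positive.

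\begin{theorem}\label{A}
If $P\in K\{Y\}^{\ne}$ has order $r$, then $\dim_C\Zero(P)\le r$.
\end{theorem}

\noindent
Equality holds for $P=Y^{(r)}$. Corollary~\ref{systems} gives the bound for arbitrary systems.

\begin{theorem}\label{B}
Let $S\subseteq K^m$ and $f\colon S\to K^n$ be definable, with $\dim S=0$. For each $i\in\N$ the set $B_C(i):=\{y\in K^n:\dim_C f^{-1}(y)=i\}$ is definable, and
$$\dim_C f^{-1}\big(B_C(i)\big)\ =\ i+\dim_C B_C(i).$$
In particular, $\dim_C(S_1\times S_2)=\dim_C S_1+\dim_C S_2$ for definable $S_1,S_2$ of dimension~$0$.
\end{theorem}

\noindent
Theorem~\ref{B} is proved in Section~\ref{sec:fib} by a soft argument. Theorem~\ref{A}, proved in Sections~\ref{sec:tan} and~\ref{sec:ord}, is harder, because fixing the value of a constant is not in general an algebraic condition on a solution. We introduce a tangent space, of dimension at most $r$, and show that each step of a fibration makes it smaller.

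Next we add the exponential function, as suggested in \cite[Section~5]{dim}. Exponential closed $H$-fields, of which $(\T,\exp)$ is one, are defined in Section~\ref{sec:exp}. In Section~\ref{sec:dimexp} we prove:

\begin{theorem}\label{C}
Let $S\subseteq K^m$ be nonempty and let $S$ and $f\colon S\to K^n$ be definable in an exponential closed $H$-field $(K,\exp)$. Then:
\begin{enumerate}
\item[(i)] $\dim S=m$ iff $S$ has nonempty interior;
\item[(ii)] $\dim f(S)\le\dim S$, each set $B(i):=\{y:\dim f^{-1}(y)=i\}$ is definable in $(K,\exp)$, and $\dim f^{-1}(B(i))=i+\dim B(i)$;
\item[(iii)] $\dim S=0$ iff $S$ is discrete, iff $\dim_C S<\infty$;
\item[(iv)] $\dim(\cl(S)\setminus S)<\dim S$;
\item[(v)] Theorems~\ref{A} and~\ref{B} hold in $(K,\exp)$, and adding $\exp$ does not change $\dim_C$ of sets definable without it.
\end{enumerate}
\end{theorem}

\noindent
A set is \emph{parametrizable by constants} if it is contained in the image of a definable map on some $C^m$. Two more questions from \cite[Section~5]{dim} are settled by:

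\begin{theorem}\label{D}
If $P\in K\{Y\}$ has order $1$, then $\Zero(P)$ is parametrizable by constants. The zero set of $xY''+(Y')^2$ in $\T$ is not parametrizable by constants, even by maps definable in $(\T,\exp)$.
\end{theorem}

\noindent
To our knowledge, no bound on $\dim_C\Zero(P)$ in terms of the order alone was known, even for order $1$; the issue of uniform bounds is one motivation for Ziegler Hunts's recent work \cite{ZH}. Co-analyzability itself extends to $H$-fields that need not be Liouville closed \cite{rel}, and fails in closed ordered differential fields \cite{ELR}. Parametrized solutions in grid-based transseries are studied in \cite{vdH}, and definable closure in \cite{dcl}. Our tangent space comes from the classical idea of differentiating a solution with respect to its parameters.

Without $\exp$, the inequality in (iv) is announced in \cite{dim}, and Pynn-Coates \cite{PC} proves it for tame pairs. Model completeness of $(\T,\exp)$ is the subject of Kaplan's preprint \cite{Ka}. We claim no priority for it, nor for the rest of Corollary~\ref{mc}. We need an embedding theorem over subfields that are not closed under $\exp$, and prove it in Section~\ref{sec:exp} without relying on \cite{Ka}.

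\section{Closed $H$-Fields}\label{sec:pre}

\noindent
We follow the notation of \cite{ADH}. Thus $a^\dagger=a'/a$, and an $H$-field $F$ has constant field $C_F$, valuation ring $\cO_F$ with maximal ideal $\co_F$, valuation $v\colon F^\times\to\Gamma_F$, and the map $\psi(va)=v(a^\dagger)$ for $va\ne0$. The prefix ``d'' means ``differentially''. \emph{Embeddings} are embeddings for the language $\cL$ of ordered valued differential fields.

From now on $\U$ is a monster model of the theory of closed $H$-fields, and $C$, $\cO$, $\co$ without subscript refer to $\U$. We identify a set definable in a small $K\preceq\U$ with its extension to $\U$. Put $\V:=\U[\imag]$, an algebraically closed valued differential field, and
$$I\ :=\ \der\cO_\V\ =\ \der\co_\V.$$
Since $\V$ is d-valued and closed under integration, $I$ is an $\cO_\V$-module, and $\varepsilon^\dagger\notin I$ for $0\ne\varepsilon\in\co_\V$. We use the following results from \cite{ADH}.

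\begin{enumerate}
\item[(F1)] The theory of closed $H$-fields is model complete, and each $\omega$-free $H$-field $F$ has a closed extension that embeds over $F$ into every closed extension (16.2.5, 14.5.10). So if $F$ is an $\omega$-free $H$-subfield of a small closed $H$-field $K$, then each embedding $F\to\U$ extends to $K$.
\item[(F2)] A closed $H$-field has no proper d-algebraic $H$-field extension with the same constants (16.0.3).
\item[(F3)] If $F_1$ is a d-algebraic pre-$H$-field extension of an $\omega$-free $H$-field $F$, then $F_1$ is $\omega$-free and $\Gamma_F^<$ is cofinal in $\Gamma_{F_1}^<$ (13.6.1; see also \cite[Theorem~1.3.1]{norm}).
\item[(F4)] Irreducible operators in $\V[\der]$ have order $1$, every equation $w'-aw=g$ over $\V$ has a solution in $\V$, and $I=(1+\co_\V)^\dagger$ (14.5.7, 14.5.3, 5.8.9, 14.2.2, 14.2.5).
\item[(F5)] Definable subsets of $C^n$ are semialgebraic over $C$ (16.0.2).
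\item[(F6)] If $S\subseteq\U^n$ is definable over a differential subfield $A$, and $t\in S$ is d-algebraically independent over $A$, then $t$ is an interior point of $S$.
\end{enumerate}
Here (F6) follows from quantifier elimination (16.0.1) in the form given in \cite[Section~3]{dim}: each atomic formula has constant truth value near a point where none of its nonzero differential polynomials vanishes.

\section{Fibering by Constants}\label{sec:fib}

\noindent
In this section $\U$ may carry extra structure, provided that the structure it induces on $C$ is o-minimal. We put $\dim_C\emptyset=-\infty$. Induction shows that $\dim_C$ is monotone, is invariant under definable bijections, and satisfies $\dim_C(S_1\cup S_2)=\max(\dim_CS_1,\dim_CS_2)$. Consequently, for $r\ge1$:
\begin{itemize}
\item[$(*)$] if $\dim_CS\ge r$ and all fibers of a definable $g\colon S\to C$ have $\dim_C\le r-1$, then infinitely many of them have $\dim_C=r-1$.
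\end{itemize}
By \cite[Lemma~6.3]{dim}, whose proof uses only the o-minimality of $C$, we have $\dim_CS\le r$ iff $S$ is co-analyzable in $r$ steps. Hence finiteness of $\dim_C$ passes to images under definable maps.

Call a condition on a tuple \emph{open} if it is equivalent to a possibly infinite disjunction of formulas without parameters. Open conditions are closed under disjunction, finite conjunction, and $\exists$. By saturation they are also closed under $\forall$.

\begin{lemma}\label{key}
For each $r\in\N$:
\begin{enumerate}
\item[(i)] in any $0$-definable family $(S_a)$, the condition $\dim_CS_a=r$ is open;
\item[(ii)] if a definable $f\colon S\to C$ has infinitely many fibers with $\dim_C\ge r$, then $\dim_CS>r$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is clear for $r=0$. Let $r\ge1$ and assume both statements for smaller values. In a definable family whose members all have $\dim_C\le r-1$, the condition $\dim_C=r-1$ and its negation are both open, so it is definable.

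By $(*)$, o-minimality, and (ii) for $r-1$, we have $\dim_CS=r$ iff there are a definable $g\colon S\to C$ and an interval $J$ of $C$ such that all fibers of $g$ have $\dim_C\le r-1$ and those above $J$ have $\dim_C=r-1$. This condition is open, which gives (i).

Let $f$ be as in (ii), and suppose that all fibers of some definable $g\colon S\to C$ have $\dim_C\le r-1$. The set
$$X\ :=\ \big\{(c,d)\in C^2:\ \dim_C\big(f^{-1}(c)\cap g^{-1}(d)\big)=r-1\big\}$$
is definable. If $\dim_Cf^{-1}(c)\ge r$, then $(c,d)\in X$ for infinitely many $d$, by $(*)$. So $X$ has o-minimal dimension $2$, and there is a $d$ with $(c,d)\in X$ for infinitely many $c$. Applying (ii) for $r-1$ to the restriction of $f$ to $g^{-1}(d)$ gives $\dim_Cg^{-1}(d)\ge r$, a contradiction.
\end{proof}

\begin{prop}\label{fiber}
Let $f\colon S\to\U^n$ be definable over $A$, with $\dim_CS<\infty$. Then each $B_C(i)$ is definable over $A$, and $\dim_Cf^{-1}(B)=i+\dim_CB$ for all definable $B\subseteq B_C(i)$.
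\end{prop}
\begin{proof}
The sets $B_C(i)$ and $\U^n\setminus f(S)$ partition $\U^n$, and each is a union of $A$-definable sets by Lemma~\ref{key}(i). So each is $A$-definable, by compactness.

For nonempty $B$ we use induction on $m:=\dim_CB<\infty$. If $m=0$, then $f^{-1}(B)$ is a finite union of fibers. If $m\ge1$, take a definable $g\colon B\to C$ whose fibers have $\dim_C\le m-1$. Equality holds infinitely often, by $(*)$. Inductively, the fibers of $g\circ f\colon f^{-1}(B)\to C$ have $\dim_C\le i+m-1$, with equality infinitely often. Now apply Lemma~\ref{key}(ii).
\end{proof}

\noindent
Together with (F5) and \cite[Proposition~6.2]{dim}, this proves Theorem~\ref{B}.

\section{Tangent Spaces}\label{sec:tan}

\noindent
Let $K\preceq\U$ be small and let $y\in\U^n$ be d-algebraic over $K$. Then $F:=K\gen y$ has finite transcendence degree $r$ over $K$. Define the \textbf{tangent space}
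$$T(y|K)\ :=\ \{\text{$K$-linear derivations }\delta\colon F\to\V:\ \delta\der=\der\delta,\ \delta\cO_F\subseteq\cO_\V\},$$
a vector space over $C[\imag]$, and let $t(y|K)$ be its dimension. An element $\delta$ of $T(y|K)$ is determined by $\delta y$. By (F3), each element of $\co_F$ has the form $\eta h$ with $\eta\in\co_K$ and $h\in\cO_F$, so
\begin{equation}\label{small}
\delta\co_F\subseteq\co_\V\qquad\text{for }\delta\in T(y|K).
\end{equation}

By a \emph{differential module} we mean a $\V[\der]$-module $M$ of finite dimension over $\V$. Its dual $M^*$ carries the operator $\nabla$ given by $(\nabla\lambda)(m)=\lambda(m)'-\lambda(\der m)$. Elements of $\ker\nabla$ that are linearly independent over $C[\imag]$ are so over $\V$. As in \cite[Section~2]{dim}, the space $\V\otimes_F\Omega_{F|K}$ is a differential module of dimension $r$, with $\der(\dd g)=\dd(g')$. The $K$-linear derivations $F\to\V$ commuting with $\der$ correspond to the elements of $\ker\nabla$ in its dual. Thus
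\begin{equation}\label{tr}
t(y|K)\ \le\ \trdeg(K\gen y|K).
\end{equation}
The aim of this section is to show that there are enough tangent vectors:

\begin{prop}\label{tangent}
Let $f\in\cO_F$ and $f-c\prec1$ with $c\in C\setminus C_K$. Then $\delta f\sim1$ for some $\delta\in T(y|K)$.
\end{prop}

\noindent
We first ignore the requirement $\delta\der=\der\delta$, and then restore it by a small correction. Recall that finitely generated torsion-free modules over a valuation ring are free.

\begin{lemma}\label{val}
With $f$ as above, there is an $F$-linear map $\lambda_0\colon\Omega_{F|K}\to\V$ such that $\lambda_0(\dd f)=1$ and $\lambda_0(\dd g)\in\cO_\V$ for all $g\in\cO_F$.
\end{lemma}
\begin{proof}
By saturation it suffices to treat finitely many $g_1,\dots,g_k\in\cO_F$, with $g_1=f$. The $\dd g_j$ generate a free $\cO_F$-module $N_0$, and any basis of $N_0$ is linearly independent over $F$. So it is enough that $\dd f$ belongs to a basis, that is, $\dd f\notin\co_FN_0$.

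Suppose $\dd f=\sum_j\varepsilon_j\,\dd g_j$ with $\varepsilon_j\in\co_F$. This identity holds already in $\Omega_{A|K}$ for some finitely generated $K$-subalgebra $A$ of $F$ containing all $g_j,\varepsilon_j$. Let $E$ be the algebraic closure of $K(f)$ in $\V$. The theory of algebraically closed nontrivially valued fields is model complete, so there is a $K[f]$-algebra morphism $h\colon A\to E$ with $h(g_j)\preceq1$ and $h(\varepsilon_j)\prec1$ for all $j$.

Since $C_K$ is real closed, $c$ is transcendental over $C_K$, and so $K(f)$ carries the Gauss valuation. Hence the derivation $D=\partial/\partial f$ of $K(f)$ is small: it maps the maximal ideal into itself. Its extension to $E$ is then small too, and $D\cO_E\subseteq\cO_E$, by \cite[6.2.1, 4.4.2]{ADH}. Applying the derivation $D\circ h$ to our identity gives $1=\sum_jh(\varepsilon_j)\,Dh(g_j)\prec1$, which is absurd.
\end{proof}

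\begin{lemma}\label{one}
For $a,g\in\V$ with $g\ne0$ there is $w\in\V^\times$ with $w'-aw=g$ and $g/w\notin I$.
\end{lemma}
\begin{proof}
Take any solution $w$, by (F4). If $g/w=w^\dagger-a$ lies in $I$, then it equals $(1+\varepsilon)^\dagger$ with $0\ne\varepsilon\prec1$. Then $h:=w/(1+\varepsilon)$ satisfies $h^\dagger=a$. So $w-h=h\varepsilon$ is another solution, and $g/(h\varepsilon)=(h\varepsilon)^\dagger-a=\varepsilon^\dagger\notin I$.
\end{proof}

\begin{lemma}\label{lin}
Let $M$ be a differential module and $N$ an $\cO_\V$-submodule, generated by a small set, with $\der N\subseteq IN$. For each $\mu\in M^*$ with $\mu(N)\subseteq I$ there is $\nu\in M^*$ with $\nabla\nu=\mu$ and $\nu(N)\subseteq\co_\V$.
\end{lemma}
\begin{proof}
We use induction on $\dim M$, the case $M=0$ being trivial. By (F4), simple differential modules have dimension $1$. So $M$ has a differential submodule $M_1$ of codimension $1$. Put $N_1:=N\cap M_1$. Every element of $IN$ has the form $\phi n$ with $\phi\in I$ and $n\in N$, so $\der N_1\subseteq IN\cap M_1=IN_1$.

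If $N_0\subseteq N$ is finitely generated, then $N_0/(N_0\cap M_1)$ is free of rank $\le1$. Hence
\begin{equation}\label{split}
N_0\subseteq M_1\quad\text{or}\quad N_0=(N_0\cap M_1)\oplus\cO_\V e_0\ \text{ with }e_0\notin M_1.
\end{equation}
In particular $N_0\cap M_1$ is finitely generated, so $N_1$ is generated by a small set. Induction gives $\nu_1\in M_1^*$ with $\nabla\nu_1=\mu|M_1$ and $\nu_1(N_1)\subseteq\co_\V$. For each $N_0$ as in \eqref{split}, some extension of $\nu_1$ to $M$ maps $N_0$ into $\co_\V$: in the second case, send $e_0$ to $0$. By saturation, $\nu_1$ has an extension $\nu_0\in M^*$ with $\nu_0(N)\subseteq\co_\V$.

Now $\mu_0:=\mu-\nabla\nu_0$ vanishes on $M_1$. It maps $N$ into $I$, because $\der N\subseteq IN$. If $\mu_0=0$ we are done. Otherwise take $e\in M\setminus M_1$ and $a\in\V$ with $\der e\in ae+M_1$, and put $g:=\mu_0(e)\ne0$. Take $w$ as in Lemma~\ref{one}, and define $\nu_2\in M^*$ by $\nu_2|M_1=0$ and $\nu_2(e)=w$. Then $\nabla\nu_2=\mu_0$.

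Let $n\in N$, say $n\in se+M_1$. Then $sg=\mu_0(n)\in I$. If $1\preceq sw$, then $g/w=sg/(sw)\in I$, contrary to the choice of $w$. So $\nu_2(n)=sw\prec1$, and $\nu:=\nu_0+\nu_2$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tangent}]
Let $M:=\V\otimes_F\Omega_{F|K}$, and let $N$ be its $\cO_\V$-submodule generated by the $\dd g$ with $g\in\cO_F$. We claim that $\der N\subseteq IN$.

Write $g\in\cO_F$ as $g=d+\varepsilon$ with $d\in C$ and $\varepsilon\in\co$. Then $\varepsilon$ is d-algebraic over $K$, so (F3) gives $\eta\in\co_K$, $\eta\ne0$, with $\varepsilon\preceq\eta$. Hence $g'=\varepsilon'\preceq\eta'$, that is, $g'=\eta'h$ with $h\in\cO_F$. As $\eta'\in K$, we obtain for $a\in\cO_\V$
$$\der(a\,\dd g)\ =\ a'\,\dd g+a\eta'\,\dd h\ \in\ IN,$$
proving the claim.

View the map $\lambda_0$ of Lemma~\ref{val} as an element of $M^*$. From $\lambda_0(N)\subseteq\cO_\V$ and the claim we get $(\nabla\lambda_0)(N)\subseteq I$. Lemma~\ref{lin} yields $\nu$ with $\nabla\nu=\nabla\lambda_0$ and $\nu(N)\subseteq\co_\V$. Then $\delta g:=(\lambda_0-\nu)(\dd g)$ defines an element of $T(y|K)$ with $\delta f\sim1$.
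\end{proof}

\section{The Order Bounds the Number of Constants}\label{sec:ord}

\noindent
For $y\in\U^n$ and a small set $A$, let $\rk(y|A)$ be the least value of $\dim_CS$ for $A$-definable $S\ni y$.

\begin{theorem}\label{main}
If $K\preceq\U$ is small and $y\in\U^n$ is d-algebraic over $K$, then
$$\rk(y|K)\ \le\ t(y|K)\ \le\ \trdeg(K\gen y|K).$$
\end{theorem}
\begin{proof}
In view of \eqref{tr}, it suffices to show by induction on $d$, for all $K$ at once, that $\rk(y|K)\ge d$ implies $t(y|K)\ge d$. Let $d\ge1$ and $\rk(y|K)\ge d$. Then $F:=K\gen y\ne K$. If $\cO_F=C_K+\co_F$, then $F$ is an $H$-field with constant field $C_K$, contradicting (F2). So there are $f\in\cO_F$ and $c\in C\setminus C_K$ with $f-c\prec1$. Note that $c=g(y)$ for some $K$-definable $g\colon\U^n\to C$.

We claim that $\rk(y|Kc)\ge d-1$. Fix a $K$-definable $S\ni y$ of dimension $0$, so $\dim_CS<\infty$. Let $X\subseteq S$ be $Kc$-definable with $y\in X$, and put $k:=\dim_CX$. Write $X=X_c$ for a $K$-definable family $(X_e)_{e\in C}$ of subsets of $S$. By Proposition~\ref{fiber} applied to the projection $\{(e,z):z\in X_e\}\to C$, the set
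$$\{z\in S:\ z\in X_{g(z)},\ \dim_CX_{g(z)}\le k\}$$
is $K$-definable. It contains $y$, and $g$ shows that it has $\dim_C\le k+1$. So $k\ge d-1$, as claimed.

Take a small $K_1\preceq\U$ containing $K$ and $c$. The sets with $\dim_C<d-1$ are closed under finite unions and definable subsets. So by the claim and compactness, the type of $y$ over $Kc$ has a realization $y_1$ with $\rk(y_1|K_1)\ge d-1$. Moving $K_1$ by an automorphism over $Kc$, we arrange that $y_1=y$. Inductively, $t(y|K_1)\ge d-1$.

Restriction to $F$ is an injective linear map $T(y|K_1)\to T(y|K)$. Each $\delta\in T(y|K_1)$ satisfies $\delta f=\delta(f-c)\prec1$, by \eqref{small} for $K_1$. So this map is not surjective, by Proposition~\ref{tangent}. Hence $t(y|K)\ge d$.
\end{proof}

\begin{cor}\label{systems}
If $S\subseteq\U^n$ is definable over $K$ and $\trdeg(K\gen y|K)\le r$ for all $y\in S$, then $\dim_CS\le r$.
\end{cor}
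\begin{proof}
By Theorem~\ref{main} and compactness, finitely many $K$-definable sets with $\dim_C\le r$ cover $S$.
\end{proof}

\noindent
A zero $y$ of $P\in K\{Y\}^{\ne}$ of order $r$ satisfies $\trdeg(K\gen y|K)\le r$, so Theorem~\ref{A} follows. The bound is attained: $\Zero(Y^{(r)})$ is in definable bijection with $C^r$, which has $\dim_C=r$ by Theorem~\ref{B}.

For $r=1$ we obtain a definable map $\Zero(P)\to C$ with finite fibers. Their size is bounded by saturation, and so such a map exists already in $K$. By \cite[Lemma~5.1]{dim}, $\Zero(P)$ is parametrizable by constants. This is the first half of Theorem~\ref{D}.

\section{Adding the Exponential Function}\label{sec:exp}

\noindent
An \textbf{exponential closed $H$-field} is a closed $H$-field $K$ with an isomorphism of ordered groups $\exp\colon K\to K^>$ such that $\exp(a)'=a'\exp(a)$ for all $a$, and $(C_K,\exp)\equiv(\R,\exp)$. Let $\log$ be the inverse of $\exp$. For $\varepsilon\prec1$, monotonicity shows that $\log(1+\varepsilon)$ is the unique infinitesimal antiderivative of $(1+\varepsilon)^\dagger$.

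In the rest of the paper $\U$ is a monster model of this theory, and $K$ is a small exponential closed $H$-field. Embeddings are still $\cL$-embeddings; we call them \emph{exponential} if they respect $\exp$. Every differential subfield of $K$ containing $C_K$ is an $H$-field, and we call it a \textbf{base} if it is $\omega$-free. We need four more facts from \cite{ADH}.

\begin{enumerate}
\item[(F7)] An $H$-field $F$ is $\omega$-free in each of the following cases (Section~11.7): it is the union of a chain of $\omega$-free $H$-subfields; it is ungrounded and a union of grounded $H$-subfields; $\Gamma_F^<$ is cofinal in $\Gamma_{F_1}^<$ for some $\omega$-free $H$-field extension $F_1$. (\emph{Grounded} means that $\psi$ has a largest value.)
\item[(F8)] The real closure of a base $F$ has an immediate d-algebraic newtonian extension $F^*$ in $K$. It is a real closed base with $\der F^*=F^*$ and $\der\co_{F^*}=(1+\co_{F^*})^\dagger$ (14.5.4, 14.2.2, 14.2.5). In particular, $\Gamma_{F^*}=\Q\Gamma_F$ and $F^*$ is closed under $\log$.
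\item[(F9)] If $E$ is a closed base and $f\in K\setminus E$ satisfies $v(f-b)\in\Gamma_E$ for all $b\in E$, then $E\gen f$ is an immediate extension of $E$ (11.4.7, 11.4.13, 14.5.2; see the proof of 16.1.1).
\item[(F10)] For distinct nonzero $\alpha,\beta\in\Gamma_K$ we have $\psi(\alpha)-\psi(\beta)=o(\alpha-\beta)$. If $\psi(\alpha)<\psi(\beta)$, then $\psi\big(\psi(\alpha)-\psi(\beta)\big)>\psi(\alpha)$ (6.5.4).
\end{enumerate}

\subsection*{Extending a closed base}
The construction in Case~2 below is that of \cite[Section~16.1]{ADH}; it is also used in \cite{Ka}.

\begin{lemma}\label{flag}
Let $E\ne K$ be a closed base. Either some base $F_0\supsetneq E$ has value group $\Gamma_E$, or there are $u_0,u_1,\ldots\in K^>$ such that for all $n$, the field $F_n:=E\gen{u_n,u_{n+1},\dots}$ is a base, $u_n^\dagger\in F_{n+1}$, and
$$\Gamma_{F_n}\ =\ \Gamma_E\oplus\bigoplus_{k\ge n}\Z\,vu_k\qquad\text{with all }vu_k\ne0.$$
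\end{lemma}
\begin{proof}
\emph{Case 1: $\Gamma_E^<$ is not cofinal in $\Gamma_K^<$.} Take $y_0>0$ with $\Gamma_E^<<vy_0<0$, and put $y_{n+1}:=\log y_n$, $\alpha_n:=vy_n$, $u_n:=y_n'>0$. Then $y_n=u_n/u_{n+1}$ and $u_n^\dagger=u_{n+1}+u_{n+1}^\dagger$. The archimedean classes of the $\alpha_n$ decrease strictly, and lie below those of all nonzero elements of $\Gamma_E$.

Write a given $a\in E^\times$ as $a=g'$ with $g\in E$, $vg\ne0$. By (F10),
$$v(u_n/a)\ =\ (\alpha_n-vg)+\big(\psi(\alpha_n)-\psi(vg)\big)$$
has the archimedean class of $vg$. This has two consequences. First, $vu_0,\alpha_0,\alpha_1,\dots$ are $\Q$-linearly independent over $\Gamma_E$, and hence so are $vu_0,vu_1,\dots$. Second, $v(u_n^\dagger-a^\dagger)=\psi(vg)\in\Gamma_E$. As every element of $E$ has the form $a^\dagger$, the extension $E\gen{u_n^\dagger}$ of $E$ is immediate by (F9).

So for $m>n$ the differential field $E\gen{u_m^\dagger}(u_n,\dots,u_m)$ has value group $\Gamma_E\oplus\bigoplus_{k=n}^m\Z vu_k$. The least nonzero archimedean class of this group is that of $\alpha_{m-1}$, so the field is grounded. The union of these fields over $m$ is $F_n$. It is ungrounded, since $\psi(\alpha_m)$ increases strictly with $m$. So $F_n$ is a base by (F7).

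\emph{Case 2: $\Gamma_E^<$ is cofinal in $\Gamma_K^<$.} Now all differential fields between $E$ and $K$ are bases, by (F7). By (F9) we may assume that for each $f\in K\setminus E$ there is $b\in E$ with $v(f-b)\notin\Gamma_E$. Such a $b$ maximizes $v(f-b)$. Starting with any $f_0\in K\setminus E$, choose such $b_n$ for $f_n$, and put $u_n:=|f_n-b_n|$ and $f_{n+1}:=u_n^\dagger$. We have $f_{n+1}\notin E$, because $E$ is Liouville closed and contains $C_K$. Since $u_n^\dagger=b_{n+1}\pm u_{n+1}$, we get $F_n=E(u_n,u_{n+1},\dots)$. It remains to show that the $vu_n$ are $\Q$-linearly independent over $\Gamma_E$.

Take $a_n\in E^\times$ with $a_n^\dagger=b_{n+1}$, and put $\gamma_n:=v(u_n/a_n)$. Then $\psi(\gamma_n)=vu_{n+1}\notin\Gamma_E$. By cofinality there is $g\in E$ with $vg\ne0$ and $\psi(vg)>\psi(\gamma_n)$. By (F10),
$$\psi(\gamma_{n+1})\ =\ vu_{n+2}\ \ge\ v(f_{n+2}-g^{\dagger\dagger})\ =\ \psi\big(\psi(\gamma_n)-\psi(vg)\big)\ >\ \psi(\gamma_n).$$
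So any nontrivial $\Q$-linear combination of the $\gamma_n$ is nonzero and has $\psi$-value equal to some $\psi(\gamma_n)$. It therefore lies outside $\Gamma_E$.
\end{proof}

\subsection*{An embedding theorem}
Call an embedding $\iota\colon F\to\U$ of a base $F$ \textbf{compatible} if there is a set $A$ with $C_K^>\subseteq A\subseteq F^>$ such that $v(A)$ spans $\Q\Gamma_F$, and $\log a\in F$ and $\iota(\log a)=\log\iota(a)$ for all $a\in A$.

\begin{prop}\label{emb}
Every compatible embedding $\iota\colon F\to\U$ extends to an exponential embedding $K\to\U$.
\end{prop}
\begin{proof}
By (F1), $\iota$ extends to embeddings $j\colon K\to\U$; below, $j$ and $\tilde j$ range over these. For $a\in K^>$ the difference $\log j(a)-j(\log a)$ is a constant. It depends homomorphically on $a$, and vanishes on $C_K^>$ and on $1+\co_K$. So it equals $\chi_j(va)$ for a $\Q$-linear map $\chi_j\colon\Gamma_K\to C$, which vanishes on $\Q\Gamma_F$. We seek $j$ with $\chi_j=0$.

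\smallskip\noindent
\emph{Claim. Let $G\supseteq F$ be a base and $u\in K^>$, with $u^\dagger\in G$ and $vu\notin\Q\Gamma_G$. For each $j$ there is $\tilde j$ such that $\tilde j=j$ on $G$, $\chi_{\tilde j}=\chi_j$ on $\Gamma_G$, and $\chi_{\tilde j}(vu)=0$.}

\smallskip\noindent
Put $\lambda:=\exp(-\chi_j(vu))\in C^>$. As $vu\notin\Gamma_{G^*}$, each nonzero polynomial in $u$ over $G^*$ has a single dominant term, which determines its sign and valuation. Hence $j|G^*$ extends to an embedding of $G^*(u)$ with $u\mapsto\lambda j(u)$. By (F3) and (F1), this extends to some $\tilde j$. The field $G^*$ is closed under $\log$, and it contains $\log u$ because $(\log u)'\in G$. So $\chi_{\tilde j}=\chi_j$ on $\Gamma_G$, and $\chi_{\tilde j}(vu)=\chi_j(vu)+\log\lambda=0$. This proves the claim.

\smallskip
Consider pairs $(E,e)$, where $E\supseteq F$ is a base closed under $\log$, and $e\colon E\to\U$ is an embedding that extends $\iota$ and commutes with $\log$. If $G\supseteq F$ is a base and $\chi_j=0$ on $\Gamma_G$, then $(G^*,j|G^*)$ is such a pair. So pairs exist, and by Zorn and (F7) there is a maximal pair $(E,e)$. Maximality gives $E=E^*$. Suppose $E\ne K$. To reach a contradiction it is enough to find a base $F_0\supsetneq E$ and $j\supseteq e$ with $\chi_j=0$ on $\Gamma_{F_0}$. Note that $\chi_j=0$ on $\Gamma_E$ for every $j\supseteq e$.

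Assume first that $E$ is not Liouville closed. Take $u\in K^>$ with $u^\dagger\in E\setminus(E^\times)^\dagger$. If $vu\in\Gamma_E$, then $u=a(1+\varepsilon)$ with $a\in E$ and $\varepsilon\prec1$, and (F8) gives
$$u^\dagger-a^\dagger\ \in\ E\cap\der\co_K\ =\ \der\co_E\ =\ (1+\co_E)^\dagger,$$
contrary to the choice of $u$. So $vu\notin\Gamma_E$, and the claim provides $j$ for $F_0:=E(u)$.

Assume next that $E$ is Liouville closed, hence closed, and apply Lemma~\ref{flag}. In its first alternative any $j\supseteq e$ will do. In the second, fix $m$, start with any $j\supseteq e$, and apply the claim to $(G,u)=(F_{n+1},u_n)$ for $n=m,m-1,\dots,0$, in this order. Each step preserves what the earlier steps achieved. We obtain $j\supseteq e$ with $\log j(u_n)=j(\log u_n)$ for $n\le m$. By saturation of $(\U,\exp)$, some $j\supseteq e$ has this property for all $n$. Then $\chi_j=0$ on $\Gamma_{F_0}$.
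\end{proof}

\noindent
Let $E\subseteq K$ be an exponential closed $H$-subfield. Suppose $c_1,\dots,c_m\in C_K$ are linearly independent over $C_E$, and $a_1,\dots,a_m\in E$ satisfy $a_k\preceq a_1\ne0$ for all $k$. Taking $d_k\in C_E$ with $a_k/a_1-d_k\prec1$, we have
\begin{equation}\label{gauss}
c_1a_1+\dots+c_ma_m\ \sim\ (c_1d_1+\dots+c_md_m)\,a_1.
\end{equation}
So $E(C_K)$ has value group $\Gamma_E$, and it is a base by (F3). If moreover $E\preceq\U$, then by \eqref{gauss} every embedding of ordered exponential fields $C_K\to C$ over $C_E$ extends to an embedding $E(C_K)\to\U$ over $E$. This embedding is compatible, with $A=E^>\cup C_K^>$.

\begin{cor}\label{mc}
The theory of exponential closed $H$-fields is model complete. The structure induced on $C$ by $\U$ is that of $(C,\exp)$, and so is o-minimal.
\end{cor}
\begin{proof}
By Wilkie's theorem \cite{W}, the theory of $(\R,\exp)$ is model complete and o-minimal. So for $E\subseteq K$ and $E\preceq\U$ as above, $C_K$ embeds over $C_E$ into $(C,\exp)$. By Proposition~\ref{emb}, there is an exponential embedding $K\to\U$ over $E$. Robinson's test gives model completeness.

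Let $c,d\in C^n$ have the same type over $C_E$ in $(C,\exp)$, and take a small $K\preceq\U$ containing $E$ and $c$. We can choose the embedding $C_K\to C$ to send $c$ to $d$. Its extension to $K$ is elementary, so $c$ and $d$ have the same type over $E$ in $\U$. The second statement follows by compactness.
\end{proof}

\section{Dimension in the Presence of Exponentiation}\label{sec:dimexp}

\noindent
Now ``definable'' refers to $(\U,\exp)$. For a small differential subfield $A$ and a tuple $s$, let $\dtr(s|A)$ be the differential transcendence degree of $A\gen s$ over $A$.

We use a standard device. Any neighborhood of a point contains an open box around that point whose tuple $b$ of endpoints satisfies $\dtr(s|A\gen b)=\dtr(s|A)$. Indeed, no nonzero differential polynomial vanishes on an interval, so by saturation we can take $b$ d-algebraically independent over $A\gen s$. We call such a box \emph{generic} for $s$ over $A$.

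\begin{lemma}\label{int}
Fact \textup{(F6)} holds for sets definable in $(\U,\exp)$ over $A$.
\end{lemma}
\begin{proof}
By Corollary~\ref{mc} there is a set $X\subseteq\U^{n+2k}$, $\cL$-definable over $A$, with
$$S\ =\ \{s:\ (s,a,b)\in X\text{ for some $a,b\in\U^k$ with }b_l=\log a_l\ (l=1,\dots,k)\}.$$
We may assume that $a_l>0$ and $b_l'=a_l^\dagger$ on $X$. Let $t\in S$ be d-algebraically independent over $A$, with witnesses $a,b$. Take a box $W$ around $(a,b)$, generic for $t$ over $A$, such that $\tilde a_l\sim a_l$ and $\tilde b_l-b_l\prec1$ for all $(\tilde a,\tilde b)\in W$. If $(s,\tilde a,\tilde b)\in X$ and $(\tilde a,\tilde b)\in W$, then $\tilde b_l-\log\tilde a_l$ is an infinitesimal constant, hence $0$. So $S$ contains the projection of $X\cap(\U^n\times W)$ to $\U^n$. This projection is a neighborhood of $t$, by (F6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $K\preceq\U$. By Lemma~\ref{int}, for any nonempty set $X$ definable over a small differential subfield $A$, the number $\max_{s\in X}\dtr(s|A)$ is the largest $d$ such that some coordinate projection of $X$ to $\U^d$ has interior. By \cite[Lemma~1.1]{dim}, this number is $\dim X$. This proves (i), shows that $\dim$ is definable in families, and shows that $A$-definable points are d-algebraic over $A$. In particular, for $s\in S$,
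$$\dtr(s|K)\ =\ \dtr\big(f(s)|K\big)+\dtr\big(s|K\gen{f(s)}\big).$$
Taking maxima, first over a fiber and then over $f(S)$ or $B(i)$, gives (ii).

If $\dim S=0$, then $S\subseteq\Zero(P_1)\times\dots\times\Zero(P_m)$ for some $P_l\in K\{Y\}^{\ne}$. This product is closed and discrete by \cite[Section~4]{dim}, and has finite $\dim_C$. So $S$ has these three properties as well. Conversely, $\dim_CS<\infty$ implies $\dim S=0$, by (ii) and induction. If $S$ is discrete and $s\in S$, isolate $s$ by a box with endpoints $b$ that is generic for $s$ over $K$. Then $s$ is definable over $K\gen b$, so $\dtr(s|K)=\dtr(s|K\gen b)=0$. This proves (iii).

For (iv), put $d:=\dim S$ and let $p\in\cl(S)$ satisfy $\dtr(p|K)\ge d$. We show that $p\in S$. After permuting coordinates, $p=(t,z)$ with $t\in\U^d$ d-algebraically independent over $K$. The section $S(t)$ has dimension $\le0$, so it is closed. If $z\notin S(t)$, take a box $W$ around $z$, disjoint from $S(t)$ and generic for $t$ over $K$. By Lemma~\ref{int}, $S(\tilde t)\cap W=\emptyset$ for all $\tilde t$ near $t$. This contradicts $p\in\cl(S)$.

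By Corollary~\ref{mc}, Section~\ref{sec:fib} applies to $(\U,\exp)$, which gives Theorem~\ref{B} there. An $\cL$-definable set with $\dim_C=r\ge1$ in the language $\cL$ has an $\cL$-definable map to $C$ whose fibers have $\dim_C\le r-1$, with equality infinitely often. By induction and Lemma~\ref{key}(ii), it also has $\dim_C=r$ in $(\U,\exp)$. This proves (v).
\end{proof}

\subsection*{Parametrizability by constants}
We now prove the second half of Theorem~\ref{D}. Let $(\T,\exp)\preceq\U$, $\ell:=\log x$, and $P:=xY''+(Y')^2$. Suppose $\Zero(P)\subseteq f(C^m)$, with $f\colon C^m\to\U$ definable over $\T$. Take $c\in C\setminus\R$ and $y\in\U$ with
$$y'\ =\ \frac1{\ell+c}.$$
Then $P(y)=0$, so $y=f(d)$ with $d\in C^m$. Take a small $K\preceq\U$ containing $\T$, $c$, and $d$. Let $F$ be the real closure of $\T(C_K)$ in $K$. It is a base with value group $\Gamma_\T$.

\begin{lemma}\label{li}
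We have $y-h\succ1$ for all $h\in F$.
\end{lemma}
\begin{proof}
Suppose $y-h\preceq1$. Then $h'-y'\prec x^\dagger=1/x$. So $h'\prec1$, and thus $h\prec x$. With $u:=h/x\prec1$ and $\theta:=x\der$ we get
$$u+\theta u-\frac1{\ell+c}\ \prec\ \frac1x.$$
Consider the valuation ring $\dot\cO:=\{a\in F:a^n\preceq x\text{ for all }n\ge1\}$. Its maximal ideal consists of the $a$ with $a^n\preceq1/x$ for some $n\ge1$. Both are closed under $\theta$, so $\theta$ induces a derivation on the residue field $\kk$. In $\kk$, the equation $w+\theta w=1/\pi$ has a solution, where $\pi$ is the residue of $\ell+c$. Note that $\theta\pi=1$.

Let $\kk_0$ be the residue field of $\dot\cO\cap\T$. By \eqref{gauss}, $\kk_0$ and $C_K$ are linearly disjoint over $\R$, and $\kk$ is algebraic over $\kk_0(C_K)$. Take a transcendence basis $B\ni c$ of $C_K$ over $\R$, and put $\kk_1:=\kk_0(B\setminus\{c\})$. Then $\kk_1$ is closed under $\theta$, the element $\pi$ is transcendental over $\kk_1$, and $\kk$ is algebraic over $\kk_1(\pi)$. Taking a normalized trace gives a solution $w\in\kk_1(\pi)$.

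If $w$ has no pole at $\pi=0$, then neither has $w+\theta w$. If $w$ has a pole of order $k\ge1$ there, then $w+\theta w$ has one of order $k+1\ge2$. Both contradict $w+\theta w=1/\pi$.
\end{proof}

\noindent
By Lemma~\ref{li}, $y$ and $y+1$ realize the same cut in $F$. So $y\mapsto y+1$ defines an automorphism $\sigma$ of the ordered differential field $F(y)$ over $F$. It preserves the valuation ring, which is the convex hull of $C_K$. By (F3), $F(y)$ is a base.

For $h\in F$ we have $(y-h)'\in F^\times$, so $(y-h)'\asymp g'$ for some $g\in\T$ with $vg\ne0$. Hence $y-h\asymp g$. Monic polynomials over $F$ are products of factors $Y-h$ and $(Y-h)^2+k^2$, so $\Gamma_{F(y)}=\Gamma_\T$. Thus $\sigma$ is compatible, with $A=\T^>\cup C_K^>$.

By Proposition~\ref{emb} and Corollary~\ref{mc}, $\sigma$ extends to an elementary embedding $j\colon(K,\exp)\to(\U,\exp)$. Since $j$ fixes $\T$ and $d$, we get $y+1=j(y)=f(d)=y$. This contradiction completes the proof of Theorem~\ref{D}. \qed

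\subsection*{An open problem}
Both inequalities in Theorem~\ref{main} are equalities for a generic zero of $Y^{(r)}$. We leave open whether $\rk(y|K)=t(y|K)$ always holds. That would identify $\dim_CS$ with the largest dimension of a tangent space at a point of $S$.

\end{document}
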